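\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\yy}{\mathbf y}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
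\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\title[Extremal filtrations and lim Cohen--Macaulay sequences]
{Extremal filtrations and the nonexistence of lim Cohen--Macaulay sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14; Secondary 13D40, 13D45, 14J60}
\keywords{lim Cohen--Macaulay sequences, Hilbert coefficients,
local cohomology, Bogomolov inequality, mixed characteristic}

\begin{document}
\begin{abstract}
Anghel and Chindea proved that the completed cone over a polarized
complex surface has no lim Cohen--Macaulay sequence when the signature
$\sigma$ exceeds the degree $d$, at first under an extra slope
condition. They deduced counterexamples to a conjecture of Hochster in
every dimension at least three over $\CC$, and at least four in mixed
characteristic. We give a short proof of these results. On a given
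module we choose a filtration whose second Hilbert coefficient is as
small as possible. Narita's argument bounds this coefficient from below
in terms of local cohomology, while minimality and Bogomolov's
inequality bound it from above by $(d-\sigma)/8$ times the rank. The
same argument serves for graded and ungraded modules and for all
dimensions. It needs no slope condition, and so it also answers a
question of Anghel and Chindea on the length of local cohomology.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a Noetherian local ring with a system of parameters $\yy$.
For a finite $T$-module $M$, write $\nu_T(M)$ for its least number of
generators and $\kappa_\yy(M)=\max_{i\ge1}\ell\,\HH_i(\yy;M)$ for the
largest length of a higher Koszul homology module. Following Bhatt,
Hochster and Ma, nonzero finite modules $M_j$ of dimension $\dim T$ form
a \emph{lim Cohen--Macaulay sequence} if
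$\kappa_\yy(M_j)/\nu_T(M_j)\to0$. The choice of $\yy$ does not matter
\cite[Theorem~4.6]{BHM}. In the graded version the modules are graded
and the parameters and generators are homogeneous.

Hochster \cite{Ho} conjectured that complete local domains with
algebraically closed residue field have such sequences. Anghel and
Chindea \cite{AC1} disproved this, in equal characteristic zero and in
mixed characteristic. The purpose of this paper is to give a short
proof of their results.

Throughout, $X$ is a smooth connected complex projective variety of
dimension $m\ge2$, and $H$ is an ample globally generated divisor on
$X$. Let $C\subset X$ be the smooth connected surface cut out by $m-2$
general members of $|H|$; thus $C=X$ if $m=2$. Put
\[
 d=H^m,\qquad
 \sigma=K_C^2-8\chi(\OO_C)=\tfrac13\bigl(K_C^2-2c_2(C)\bigr),\qquad
 c=\frac{\sigma-d}8 .
\]
Let $R=\bigoplus_{t\ge0}\HH^0(X,\OO_X(tH))$, and let $B=\prod_tR_t$ be
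its completion at the vertex. The maximal ideal of the vertex is $\mm$
in both rings.

\subsection{The geometric inequality}
For a finite module $M$ over a local ring of dimension $m+1$ with
maximal ideal $\mm$, set
\[
 w_m(M)=\sum_{i=1}^m\binom{m-1}{i-1}\,\ell\,\HH^i_\mm(M)\in[0,\infty].
\]

\begin{theorem}[Cohomology bound]\label{main:bound}
Let $M$ be a finite $B$-module.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M$ is torsion-free, then $w_m(M)\ge c\rk_BM$.
\item If $m=2$, then $\ell\,\HH^2_\mm(M)\ge c\rk_BM$.
\end{enumerate}
\end{theorem}

Part (b) answers \cite[Section~8.3, Question~(1)]{AC1}, which is left
open in \cite[Section~1.2]{AC2}. It also yields the cohomology bounds of
\cite[Theorems~1.1 and~1.2]{AC1}; see Remarks~\ref{rem:strict}
and~\ref{rem:veronese}.

\subsection{Obstructions to lim Cohen--Macaulay sequences}

\begin{theorem}[The criterion]\label{main:criterion}
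Assume $d<\sigma$. For every system of parameters $\yy$ of $B$ there is
an $\eta_\yy>0$ such that
\[
 \kappa_\yy(M)\ge\eta_\yy\,\nu_B(M)
 \qquad\text{for every finite $B$-module $M$.}
\]
The same holds over $R_\mm$, and for graded $R$-modules and homogeneous
parameters. Hence $B$ and $R_\mm$ have no lim Cohen--Macaulay sequence,
and $R$ has no graded one.
\end{theorem}

For $m=2$ this contains \cite[Theorem~1.3]{AC1}, whose local part has an
additional hypothesis on $K_X\cdot H$. The next statement is
\cite[Theorem~1.4]{AC1}.

\begin{theorem}[Examples]\label{main:examples}
There are complete normal local domains of dimension $D$ without lim
Cohen--Macaulay sequences of the following two kinds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item with residue field $\CC$ and an isolated singularity, for every
$D\ge3$; the completed cones over the dual Hesse products of
\cite[Theorem~1.4(a)]{AC1} are among them;
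\item of mixed characteristic $(0,p)$ with residue field
$\overline{\mathbf F}_p$, for every prime $p$ and every $D\ge4$.
\end{enumerate}
\end{theorem}

\subsection{Strategy of proof}
A suitable filtration of a torsion-free $B$-module $M$ has an associated
graded module, and hence a sheaf $V$ on $X$. We study one integer, the
Euler characteristic $\chi_C(V)$ of $V$ on $C$. Up to a shift of indices
it is the second Hilbert coefficient of the filtration.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \emph{The lower bound} (Section~\ref{sec:lower}). Every filtration
has $\chi_C(V)\ge-w_m(M)$. This is a statement about modules over a
power series ring, and it comes down to the convexity of a sequence.
\item \emph{The upper bound} (Section~\ref{sec:upper}). If $w_m(M)$ is
finite, then by (1) some filtration minimizes $\chi_C(V)$. Comparison
with two neighbouring filtrations confines the slopes of $V$ to an
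interval of length one. Bogomolov's inequality then gives
$\chi_C(V)\le-c\rk M$.
\item \emph{The transfer} (Section~\ref{sec:transfer}). Killing the
higher cohomology of the dual of an arbitrary module $M$ produces a
torsion-free module of no smaller rank, with $w_m$ at most a constant
times $\kappa_\yy(M)$.
\end{enumerate}

\subsection{Related work and organization}
Theorems~\ref{main:criterion} and~\ref{main:examples} are not new as
statements. In \cite{AC1} the local criterion is proved on a resolution
of the cone, by controlling two tails of cohomology groups; the slope
condition enters there. The graded case is proved separately, using
Harder--Narasimhan polygons on the plane, and higher dimensions are
reached by restricting modules to a surface cone. The sequel \cite{AC2}
removes the slope condition and excludes even weakly lim Cohen--Macaulay
sequences. It does so by a longer argument, with sheaves built from
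Taylor coefficients of matrices and with Horrocks' criterion. None of
these constructions is needed here.

Our ingredients have the following sources. The use of Bogomolov's
inequality and the Hodge index theorem to compare $d$ with $\sigma$ is
due to Beauville and Anghel; see \cite{An1,An2} and the survey
\cite{An3}. Lemma~\ref{lem:modify} is the elementary modification of
Langton \cite{La} and Chen--Sun \cite{CS}, written for filtrations much
as in \cite{Ha}. Chen \cite{Ch} and OpenAI \cite{OAI} applied such
modifications to these cones. The proof in \cite{OAI} is the closest to
steps (1) and (2): it bounds a Chern character expression from both
sides, and excludes maximal Cohen--Macaulay modules when $2d<\sigma$.
Lemma~\ref{lem:narita} is Narita's inequality $e_2\ge0$ \cite{Na}, in
the form for filtered modules found in \cite[Chapter~3]{RV}. Bounds like
Proposition~\ref{prop:lower} are known for parameter ideals \cite{GO}.
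Step (3) is a form of Cohen--Macaulay approximation \cite{AB}. It is the
first half of the replacement of \cite{J} and
\cite[Propositions~4.2 and~6.2]{AC1}; their second dualization can be
omitted. The surfaces are Hirzebruch's \cite{Hi}, used as in
\cite{An1,An2}, and the idea of reaching mixed characteristic by flat
base change is that of \cite{J} and \cite[Section~7]{AC1}.

What we add is the recognition that Narita's inequality is the lower
bound needed for this problem, and the choice of a filtration that
minimizes the quantity it bounds. Together they give
Theorem~\ref{main:bound}. Sections~\ref{sec:lower} and~\ref{sec:upper}
prove that theorem, Section~\ref{sec:transfer} proves
Theorem~\ref{main:criterion}, and Section~\ref{sec:examples} proves
Theorem~\ref{main:examples}. No result of the 2026 preprints is used,
except for the description of the dual Hesse pairs in
Section~\ref{sec:products}.

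\section{The lower bound}\label{sec:lower}

This section takes place over $A=\CC[[x_0,\dots,x_m]]$, with maximal
ideal $\nn$, and allows $m\ge1$. We write $\nabla f(t)=f(t)-f(t-1)$.

\subsection{Good filtrations}
A \emph{filtration} of a finite $A$-module $M$ is a decreasing chain of
submodules $(F^t)_{t\in\ZZ}$ with $F^t=M$ for $t\ll0$ and
$\nn F^t\subset F^{t+1}$ for all $t$. It is \emph{good} if
$\nn F^t=F^{t+1}$ for $t\gg0$. A good filtration $F$ induces a good
filtration on every quotient, and it has three standard properties
(see \cite[Chapter~1]{RV}).
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item A filtration $F'$ of a submodule of $M$ with $F'^t\subset F^t$ for
all $t$ is good. This is the Artin--Rees lemma.
\item The module $\gr_FM=\bigoplus_tF^t/F^{t+1}$ is finite over
$\CC[x_0,\dots,x_m]$. For $t\gg0$ the length $\ell(M/F^t)$ is given by a
polynomial $P_F(t)=\rk_A(M)\,t^{m+1}/(m+1)!+(\text{lower terms})$.
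\item If $\HH^0_\nn(M)=0$, a general linear form $x$ is a nonzerodivisor
on $M$ and satisfies $(F^t:_Mx)=F^{t-1}$ for $t\gg0$.
\end{enumerate}
To see (F3), take $x$ outside the associated primes of $M$ and the
relevant associated primes of $\gr_FM$. Then $x$ is injective on
$\gr_FM$ from some degree $t_0$ on. For $t\gg0$, (F1) gives
$F^t\cap xM\subset xF^{t_0}$, so $(F^t:_Mx)\subset F^{t_0}$, and the
claim follows.

Whenever $(F^t:_Mx)=F^{t-1}$, there is an exact sequence
\begin{equation}\label{eq:cut}
 0\longrightarrow M/F^{t-1}\xrightarrow{\ x\ }M/F^t
 \longrightarrow\overline M/\overline F{}^t\longrightarrow0,
\end{equation}
where $\overline M=M/xM$ and $\overline F{}^t$ is the image of $F^t$.

\subsection{Narita's inequality with an error term}

\begin{lemma}[Free modules in dimension two]\label{lem:narita}
If $m=1$, $M$ is free and $F$ is good, then $P_F(t)\ge0$ for every
$t\in\ZZ$.
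\end{lemma}
\begin{proof}
Let $N=\rk M$, choose $x$ as in (F3), and write $A=\CC[[x,y]]$. Replace
each $F^t$ by $\bigcup_{j\ge0}(F^{t+j}:_Mx^j)$. The result is a
filtration with the same terms for $t\gg0$, hence with the same
polynomial, and now $(F^t:_Mx)=F^{t-1}$ for all $t$. Put
$f(t)=\ell(M/F^t)$. By \eqref{eq:cut}, for all $t$,
\[
 \nabla^2f(t)=\ell\bigl(\overline F{}^{t-1}/\overline F{}^t\bigr)
 \le\ell\bigl(\overline F{}^{t-1}/y\overline F{}^{t-1}\bigr)
 =N=\nabla^2P_F(t),
\]
because $\overline F{}^{t-1}$ has finite colength in
$\overline M\simeq\CC[[y]]^N$ and so is free of rank $N$. Thus $P_F-f$
is a convex function on $\ZZ$. It vanishes for $t\gg0$, so it is
nonnegative. Therefore $P_F\ge f\ge0$.
\end{proof}

\begin{proposition}[The lower bound]\label{prop:lower}
For every good filtration $F$ of a finite $A$-module $M$,
\[
 \nabla^{m-1}P_F(t)\ge-w_m(M)\qquad(t\in\ZZ).
\]
\end{proposition}
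\begin{proof}
We may assume $w_m(M)<\infty$. Passing to $M/\HH^0_\nn(M)$ keeps $w_m$
and lowers $P_F$ by the constant $\ell\,\HH^0_\nn(M)$. So we may also
assume $\HH^0_\nn(M)=0$.

Let $m=1$. Then $M$ embeds in
$\Phi=\Gamma(\Spec A\setminus\{\nn\},\widetilde M)$ with quotient
$\HH^1_\nn(M)$, of length $w_1(M)$. Hence $\Phi$ is finite, and it is
free because $\HH^0_\nn(\Phi)=\HH^1_\nn(\Phi)=0$. Choose $k$ with
$\nn^k\Phi\subset F^0$. The filtration $F^t+\nn^{t+k}\Phi$ of $\Phi$,
where $\nn^j=A$ for $j\le0$, agrees with $F$ for $t\ge0$. It is
therefore good, with polynomial $P_F+w_1(M)$, and
Lemma~\ref{lem:narita} applies.

Let $m\ge2$, and choose $x$ as in (F3). By \eqref{eq:cut}, the
$A/(x)$-module $\overline M$ has $P_{\overline F}=\nabla P_F$. The long
exact sequence of local cohomology gives
$\ell\,\HH^i_\nn(\overline M)\le\ell\,\HH^i_\nn(M)
+\ell\,\HH^{i+1}_\nn(M)$, whence $w_{m-1}(\overline M)\le w_m(M)$ by
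Pascal's rule. Induction on $m$ finishes the proof.
\end{proof}

\section{The extremal filtration}\label{sec:upper}

We now return to $(X,H)$ and prove Theorem~\ref{main:bound}.

\subsection{Filtrations and sheaves}
We recall the standard facts about the cone. Choose
$x_0,\dots,x_m\in R_1$ without a common zero on $X$. They define a
finite map $X\to\PP^m$ of degree $d$. So $R$ is finite of rank $d$ over
$\CC[x_0,\dots,x_m]$, and $B$ is finite of rank $d$ over
$A=\CC[[x_0,\dots,x_m]]$. Local cohomology and lengths are the same over
$A$ and over $B$. The open sets $D_+(x_i)$ cover $\Proj R=X$, so graded
$R$-modules and sheaves on $X$ correspond in the usual way, with
$\widetilde{R(1)}=\OO_X(H)$. The domain $R$ is normal, and regular away
from the vertex. By excellence the same is true of $B$. The ideals
$B_{\ge t}=\prod_{j\ge t}R_j$ form a good filtration of $B$, with
associated graded ring $R$.

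For a coherent sheaf $\cG$ on $X$, write $\cG(t)=\cG\otimes\OO_X(tH)$ and
\[
 \chi_C(\cG)=\nabla^{m-2}\chi(\cG(t))\big|_{t=0}\in\ZZ .
\]
This is additive in exact sequences. By the Koszul resolution of $\OO_C$
it is the Euler characteristic of the derived restriction of $\cG$ to
$C$.

Let $M$ be a finite torsion-free $B$-module of rank $r>0$. Call a good
filtration $F$ of $M$ \emph{admissible} if
$B_{\ge s}F^t\subset F^{s+t}$ for all $s\ge0$ and all $t$, and the
graded $R$-module $\gr_FM$ is torsion-free. Admissible filtrations
exist: embed $M$ in $B^{\oplus r}$ and take
$F^t=M\cap B_{\ge t}^{\oplus r}$, so that
$\gr_FM\subset R^{\oplus r}$.

For admissible $F$, let $V_F$ be the torsion-free sheaf associated with
$\gr_FM$. Then $\chi(V_F(t))=\nabla P_F(t+1)$, since both sides equal
$\dim F^t/F^{t+1}$ for $t\gg0$. The leading coefficients show that
$\rk V_F=r$, and Proposition~\ref{prop:lower} gives
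\begin{equation}\label{eq:lower}
 \chi_C(V_F)=\nabla^{m-1}P_F(1)\ge-w_m(M).
\end{equation}

\begin{lemma}[Neighbouring filtrations]\label{lem:modify}
Let $F$ be admissible, and let $0\to\cN\to V_F\to\cQ\to0$ be exact with
$\cQ$ torsion-free. There are admissible filtrations $F'$ and $F''$ of
$M$ with exact sequences
\[
 0\to\cQ(1)\to V_{F'}\to\cN\to0,\qquad
 0\to\cQ\to V_{F''}\to\cN(-1)\to0 .
\]
\end{lemma}
\begin{proof}
Let $N$ and $Q$ be the kernel and the image of
$\gr_FM\to\bigoplus_t\HH^0(X,\cQ(t))$. They are torsion-free graded
$R$-modules with sheaves $\cN$ and $\cQ$. Let $F'^t$ be the preimage of
$N_t$ in $F^t$, so that $F^{t+1}\subset F'^t\subset F^t$. Since $N$ is
an $R$-submodule, $B_{\ge s}F'^t\subset F'^{s+t}$, and $F'$ is good by
(F1). The inclusions $F'^{t+1}\subset F^{t+1}\subset F'^t$ give an exact
sequence of graded $R$-modules
\[
 0\longrightarrow Q(1)\longrightarrow\gr_{F'}M\longrightarrow N
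 \longrightarrow0 .
\]
Hence $F'$ is admissible and has the required sheaf. Finally take
$F''^t=F'^{t-1}$.
\end{proof}

\subsection{Semistable sheaves}
Stability means slope stability with respect to $H$. Every nonzero
torsion-free sheaf has a Harder--Narasimhan filtration, whose factors
are torsion-free and semistable with strictly decreasing slopes
\cite[Theorem~1.6.7]{HL}. Bogomolov's inequality
\cite[Theorems~3.4.1 and~7.3.1]{HL} states that a torsion-free
semistable sheaf $\cG$ of rank $\rho$ on $X$ satisfies
\[
 \Delta(\cG):=\bigl(c_1(\cG)^2-2\rho\ch_2(\cG)\bigr)\cdot H^{m-2}\ge0 .
\]
We normalize the slope as
\[
 u(\cG)=\frac{\beta\cdot H|_C}{d},\qquad\text{where}\quad
 \beta=\frac{c_1(\cG)|_C}{\rho}-\frac{K_C}2 .
\]
This is an increasing affine function of the usual slope.

\begin{lemma}[Riemann--Roch]\label{lem:rr}
If $\cG$ is torsion-free and semistable of rank $\rho>0$, there is an
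$\varepsilon(\cG)\ge0$ such that
\[
 \chi_C(\cG(t))=\rho\Bigl(\frac d2\bigl(u(\cG)+t\bigr)^2
 -\frac\sigma8-\varepsilon(\cG)\Bigr)\qquad(t\in\ZZ).
\]
\end{lemma}
\begin{proof}
Write $\beta=u(\cG)H|_C+\alpha$. Then $\alpha\cdot H|_C=0$, so
$\alpha^2\le0$ by the Hodge index theorem. Riemann--Roch on $C$ reads
\[
 \frac{\chi_C(\cG(t))}\rho
 =\frac{(\beta+tH|_C)^2}2-\frac{K_C^2}8+\chi(\OO_C)
  -\frac{\Delta(\cG)}{2\rho^2}.
\]
So the formula holds with
$\varepsilon(\cG)=\Delta(\cG)/(2\rho^2)-\alpha^2/2$.
\end{proof}

\subsection{Proof of the cohomology bound}

\begin{proof}[Proof of Theorem~\ref{main:bound}]
(a) We may assume $r=\rk M>0$ and $w_m(M)<\infty$. By \eqref{eq:lower}
there is an admissible filtration $F$ for which the integer
$\chi_C(V_F)$ is least. Let $\cG_1,\dots,\cG_k$ be the
Harder--Narasimhan factors of $V_F$, with ranks $\rho_i$ and normalized
slopes $u_1>\dots>u_k$. Compare $F$ with the filtration $F''$ of
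Lemma~\ref{lem:modify} for $\cN=\cG_1$, and with the filtration $F'$ for
$\cQ=\cG_k$. By minimality and Lemma~\ref{lem:rr},
\begin{align*}
 0&\le\chi_C(\cG_1(-1))-\chi_C(\cG_1)=\rho_1d\,(\tfrac12-u_1),\\
 0&\le\chi_C(\cG_k(1))-\chi_C(\cG_k)=\rho_kd\,(\tfrac12+u_k).
\end{align*}
Thus $|u_i|\le\frac12$ for all $i$, and
\begin{equation}\label{eq:squeeze}
 -w_m(M)\le\chi_C(V_F)=\sum_i\chi_C(\cG_i)
 \le\sum_i\rho_i\Bigl(\frac d8-\frac\sigma8\Bigr)=-cr .
\end{equation}

(b) Since $B$ is normal of dimension three, the map $M\to M^{**}$ has
kernel of dimension at most two and cokernel of dimension at most one.
So $\HH^2_\mm(M)\to\HH^2_\mm(M^{**})$ is onto. The reflexive module
$M^{**}$ has the rank of $M$ and has $\HH^1_\mm(M^{**})=0$. Apply (a) to
it.
\end{proof}

The next two remarks recover the refinements stated in \cite{AC1}. They
are not used later.

\begin{remark}[Strictness]\label{rem:strict}
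The inequality in (b) is strict if $c>0$ and $r>0$. Suppose that
equality holds; we may take $M$ reflexive. Then \eqref{eq:squeeze}
forces $u_i=\pm\frac12$ and $\varepsilon(\cG_i)=0$. Apply
Lemma~\ref{lem:modify} with $\cQ$ the factor of slope $-\frac12$, or
$\cQ=0$ if there is none. Lemma~\ref{lem:rr} gives
$\chi(V_{F'})=\chi(V_{F'}(-1))=-cr$. Choose $x$ as in (F3) for $F'$ and
write $A=\CC[[x,y,z]]$. As $\nn^2=(y,z)\nn+(x^2)$, the filtration
induced on $M/x^2M$ is good over $\CC[[y,z]]$. Its polynomial
$P_{F'}(t)-P_{F'}(t-2)$ takes the value $-2cr$ at $t=1$. By
Proposition~\ref{prop:lower},
$2cr\le\ell\,\HH^1_\mm(M/x^2M)\le\ell\,\HH^2_\mm(M)=cr$, which is
absurd.
\end{remark}

\begin{remark}[Veronese subrings and sheaves]\label{rem:veronese}
Let $m=2$ and $q\ge1$. The ring $B$ is finite of rank $q$ over the
completed section ring of $(X,qH)$. Applying (b) to that ring gives
\[
 \ell\,\HH^2_\mm(M)\ge\frac{q(\sigma-q^2d)}8\rk_BM .
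\]
Completion preserves rank and local cohomology, so this also holds over
$R_\mm$ and for graded $R$-modules. For a coherent sheaf $E$ and
$M=\bigoplus_{t\ge0}\HH^0(X,E(t))$, the left side is
$\sum_{t\in\ZZ}h^1(X,E(t))$.
\end{remark}

\section{Passing to Koszul homology}\label{sec:transfer}

This section deduces Theorem~\ref{main:criterion}. Fix a system of
parameters $\yy$ of $B$. Then $B$ is finite over the power series ring
$A'=\CC[[\yy]]$, of some rank $e$. The Betti numbers of a finite
$B$-module $M$ over $A'$ are
\[
 \beta_i(M)=\dim_\CC\Tor_i^{A'}(\CC,M)=\ell\,\HH_i(\yy;M).
\]

\subsection{The replacement}
Complexes are indexed cohomologically. For a complex $Z$ of $B$-modules
with bounded, finitely generated cohomology, put
\[
 s(Z)=\sum_{i\ge1}\dim_\CC\HH^i(\CC\otimes^{\mathbf L}_{A'}Z),\qquad
 h(Z)=\sum_{i\le m}\ell\,\HH^i_\mm(Z).
\]
Both are subadditive in exact triangles. The number $h(B)$ is finite.
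Indeed $\HH^0_\mm(B)=\HH^1_\mm(B)=0$, and for $1\le i\le m-1$ the space
$\HH^{i+1}_\mm(B)=\bigoplus_t\HH^i(X,\OO_X(t))$ is finite-dimensional by
Serre vanishing and Serre duality. Set
\[
 b=\sum_{i\ge0}\beta_i(B),\qquad\gamma=(m+1)^2(1+b)^m\,h(B).
\]

\begin{proposition}[Replacement]\label{prop:replace}
For every finite $B$-module $M$ there is a finite torsion-free
$B$-module $L$ with $\rk L\ge\rk M$ and $h(L)\le\gamma\,\kappa_\yy(M)$.
\end{proposition}
\begin{proof}
Start from the complex of $B$-modules $Z_{m+1}=\RHom_{A'}(M,A')$, whose
cohomology lies in degrees $0,\dots,m+1$. Dualizing the minimal free
resolution of $M$ over $A'$ shows that
\[
 s(Z_{m+1})=\sum_{i\ge1}\beta_i(M)\le(m+1)\kappa_\yy(M).
\]
It also shows that
$R\Gamma_\mm Z_{m+1}\simeq\Hom_{A'}(M,E)[-m-1]$, where
$E=\HH^{m+1}_\mm(A')$ is injective. Hence $h(Z_{m+1})=0$.

Suppose that $j\ge1$ and that $Z_j$ has cohomology in degrees
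$0,\dots,j$. Put $s_j=s(Z_j)$. Since
$\CC\otimes_{A'}\HH^j(Z_j)=\HH^j(\CC\otimes^{\mathbf L}_{A'}Z_j)$, the
module $\HH^j(Z_j)$ can be generated by $s_j$ elements. Choose a map
$B^{s_j}[-j]\to Z_j$ that is onto on $\HH^j$, and let $Z_{j-1}$ be its
cone. Then $Z_{j-1}$ has cohomology in degrees $0,\dots,j-1$, and the
triangle $Z_j\to Z_{j-1}\to B^{s_j}[1-j]$ gives
\[
 s(Z_{j-1})\le(1+b)s_j,\qquad h(Z_{j-1})\le h(Z_j)+s_j\,h(B).
\]
For the second inequality, note that
$\HH^i_\mm(B[1-j])=\HH^{i+1-j}_\mm(B)$ and $i+1-j\le i$.

The last complex $Z_0$ is quasi-isomorphic to a module $L$, and
$h(L)\le h(B)\sum_{j=1}^{m+1}s_j\le\gamma\,\kappa_\yy(M)$. Only the last
step changes $\HH^0$, and it gives an exact sequence
\[
 0\longrightarrow\Hom_{A'}(M,A')\longrightarrow L\longrightarrow B^{s_1}.
\]
Thus $\rk L\ge\rk M$, and $L$ is torsion-free over $A'$. It is then
torsion-free over $B$, because every nonzero element of $B$ divides a
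nonzero element of $A'$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{main:criterion}]
Here $c>0$. Theorem~\ref{main:bound}(a), applied to $L$, gives
\[
 c\rk_BM\le w_m(L)\le2^mh(L)\le2^m\gamma\,\kappa_\yy(M).
\]
Counting ranks in a minimal presentation of $M$ over $A'$, we get
\[
 \nu_B(M)\le\beta_0(M)\le e\rk_BM+\beta_1(M)
 \le\Bigl(\frac{2^me\gamma}c+1\Bigr)\kappa_\yy(M).
\]
This is the assertion over $B$. If $M$ is a finite $R_\mm$-module or a
finite graded $R$-module, tensoring with $B$ changes neither the number
of generators nor the Koszul homology. The other two assertions follow.
\end{proof}

\begin{remark}[The constant for surfaces]
For $m=2$ the construction also gives the constant found in \cite{AC1}.
Put $a_i=\beta_i(B)$, and use the least possible number $\tau_j$ of
generators at step $j$. Counting degree by degree gives
$\tau_3\le\beta_3(M)$, $\tau_2\le\beta_2(M)+a_0\tau_3$ and
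$\tau_1\le\beta_1(M)+a_1\tau_3+a_0\tau_2$. Only the step $j=1$
contributes to $h(L)$, so $w_2(L)=h(L)\le\tau_1h(B)$. Hence one may take
$\eta_\yy=c/\bigl(e\,h(B)(1+a_0+a_1+a_0^2)+c\bigr)$.
\end{remark}

\section{Examples in every dimension and in mixed characteristic}
\label{sec:examples}

It remains to prove Theorem~\ref{main:examples}. One family of surfaces
suffices for the existence statements in both parts.

\subsection{Surfaces of large signature}\label{sec:surfaces}
Let $\Sigma$ be the blow-up of $\PP^2$ at four rational points $p_i$, no
three collinear. Let $l$ be the class of a line, and let $e_i$ be the
exceptional curves. Choose rational linear forms $f_0,\dots,f_5$ for the
six lines joining the points. For $n\ge2$, let $\pi\colon Y_n\to\Sigma$
be the normalization in the field obtained by adjoining $n$-th roots of
$f_1/f_0,\dots,f_5/f_0$. By Hirzebruch \cite{Hi}, $\pi$ has degree
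$n^5$, and $Y_n$ is a smooth connected surface with $K^2=5n^3(n-2)^2$
and $c_2=n^3(2n^2-10n+15)$. Its signature is therefore
$\sigma_Y=n^3(n^2-10)/3$.

The three forms vanishing at $p_i$ define a morphism $\Sigma\to\PP^2$
that pulls $\OO(1)$ back to $l-e_i$. The $n$-th roots of their ratios
lift it, through the coordinatewise $n$-th power map of $\PP^2$, to a
rational map $Y_n\dashrightarrow\PP^2$. The lift is a morphism, because
the power map is finite and $Y_n$ is normal. It pulls $\OO(1)$ back to a
globally generated class $G_i$ with $nG_i=\pi^*(l-e_i)$. Put
$H_Y=G_1+\dots+G_4$. This class is globally generated. It is ample
because $nH_Y=\pi^*(l-K_\Sigma)$ and $\Sigma$ is a del Pezzo surface.
Since $(l-K_\Sigma)^2=12$,
\[
 d_Y=H_Y^2=12n^3,\qquad\frac{\sigma_Y}{d_Y}=\frac{n^2-10}{36}.
\]
The whole construction is defined over $\QQ$.

\subsection{Isolated singularities}\label{sec:products}

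\begin{proof}[Proof of Theorem~\ref{main:examples}(a)]
Let $m=D-1$. For a surface $Y$ with an ample globally generated divisor
$H_Y$, take $X=Y\times\PP^{m-2}$ and $H=H_Y+\xi$, where $\xi$ is the
hyperplane class of the second factor. Then $d=\binom m2d_Y$. We have
$2\ch_2(T_X)=K_Y^2-2c_2(Y)+(m-1)\xi^2$, and the normal bundle of $C$ is
$\OO_C(H)^{\oplus(m-2)}$. Hence
\[
 3\sigma=2\ch_2(T_C)
 =3\sigma_Y+(m-1)\binom{m-2}2d_Y-(m-2)d
 =3\sigma_Y-3\binom{m-1}2d_Y,
\]
that is, $\sigma-d=\sigma_Y-(m-1)^2d_Y$. This is positive for
$Y=Y_{6m}$. By Theorem~\ref{main:criterion}, the normal domain $B$ of
dimension $D$ has no lim Cohen--Macaulay sequence. In particular it is
not Cohen--Macaulay, so its closed point is singular, and this is its
only singular point.

The dual Hesse surface of exponent $n$, with the very ample polarization
of \cite{An1}, has $d_Y=24n^6$ and $\sigma_Y=(2n^2-13)n^6$
\cite[Table~2]{An3}. For the exponent $n=32m$ used in
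\cite[Theorem~1.4(a)]{AC1}, again $\sigma_Y>(m-1)^2d_Y$.
\end{proof}

\subsection{Mixed characteristic}

\begin{proof}[Proof of Theorem~\ref{main:examples}(b)]
Take $(X,H)=(Y_{12},H_Y)$ from Section~\ref{sec:surfaces}, so that
$d<\sigma$. Write $R=R_\QQ\otimes_\QQ\CC$, and choose
$\mathbf x=(x_0,x_1,x_2)$ in $R_\QQ$, of degree one and without a common
zero. The domain $W=W(\overline{\mathbf F}_p)[[u_1,\dots,u_{D-4}]]$ has
characteristic zero and the cardinality of the continuum, so it embeds
in $\CC$. This gives an inclusion
\[
 \Lambda=W[[\mathbf x]]\subset A=\CC[[\mathbf x]].
\]
It is flat modulo every power of $(\mathbf x)$, since $\CC$ is flat over
$W$. As $(\mathbf x)A$ is the maximal ideal of the Noetherian ring $A$,
it is flat by the local criterion \cite[Theorem~22.3]{Mat}.

The subfield of $\Frac B$ generated by $\Lambda$ and $R_\QQ$ has degree
at most $d$ over $\Frac\Lambda$. Let $T$ be the integral closure of
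$\Lambda$ in this field. It is finite over the complete regular local
ring $\Lambda$. So it is a complete normal local domain of dimension $D$
and mixed characteristic $(0,p)$, with residue field
$\overline{\mathbf F}_p$.

Since $B$ is normal, $T\subset B$. Every element of $R_\QQ$ has a
nonzero integer multiple that is integral over $\ZZ[\mathbf x]$, and
hence lies in $T$. So $T\otimes_\Lambda A\to B$ is onto. Its source has
rank at most $d=\rk_AB$, and is torsion-free over $A$ by flatness.
Therefore $T\otimes_\Lambda A=B$.

Let $M$ be a finite $T$-module and $N=M\otimes_\Lambda A$, a finite
$B$-module. Let $\mathbf z=(p,u_1,\dots,u_{D-4},\mathbf x)$, a regular
system of parameters of $\Lambda$. The lengths
$\ell\,\HH_i(\mathbf z;M)$ are the ranks in the minimal free resolution
of $M$ over $\Lambda$. Tensoring that resolution with $A$ gives a free
resolution of $N$. Hence $\rk_AN=\rk_\Lambda M$ and
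$\kappa_{\mathbf x}(N)\le\kappa_{\mathbf z}(M)$. By
Theorem~\ref{main:criterion},
\[
 \rk_\Lambda M=d\rk_BN\le d\,\nu_B(N)
 \le\frac d{\eta_{\mathbf x}}\,\kappa_{\mathbf z}(M),
\]
and so
\[
 \nu_T(M)\le\rk_\Lambda M+\ell\,\HH_1(\mathbf z;M)
 \le\Bigl(\frac d{\eta_{\mathbf x}}+1\Bigr)\kappa_{\mathbf z}(M).
\]
Thus $T$ has no lim Cohen--Macaulay sequence.
\end{proof}

\section{Scope and open questions}

The one step of Theorems~\ref{main:bound} and~\ref{main:criterion} that
depends essentially on characteristic zero is Bogomolov's inequality.
Proposition~\ref{prop:replace} uses each higher Koszul homology module
separately. Our argument therefore does not reprove the stronger theorem
of \cite{AC2} on weakly lim Cohen--Macaulay sequences, where only the
alternating sum of their lengths is assumed small. We do not know
whether an extremal filtration gives a short proof of that theorem. Nor
do we know the best constant in Theorem~\ref{main:bound}.

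\section*{Statements and declarations}
This paper was written by an AI system and has not been refereed. The
contents of \cite{J} are reported from the account in
\cite[Section~1.5]{AC1}.

\begin{thebibliography}{BHM}
\bibitem[An1]{An1} C.~Anghel, \emph{Smooth counterexamples to the
Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.
\bibitem[An2]{An2} C.~Anghel, \emph{Polarized varieties without
arithmetically Cohen--Macaulay bundles and section rings without graded
maximal Cohen--Macaulay modules in characteristic zero},
arXiv:2609.15589.
\bibitem[An3]{An3} C.~Anghel, \emph{The recent counterexamples to the
Eisenbud--Schreyer--Weyman Ulrich problem (2003) and to Hochster's small
Cohen--Macaulay conjecture (1973): a survey, with a generalization to
arbitrary dimension}, arXiv:2610.30027.
\bibitem[AC1]{AC1} C.~Anghel and F.~Chindea, \emph{Geometric
obstructions to lim Cohen--Macaulay sequences}, arXiv:2611.41725.
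\bibitem[AC2]{AC2} C.~Anghel and F.~Chindea, \emph{Nonexistence of
weakly lim Cohen--Macaulay sequences}, arXiv:2612.22899.
\bibitem[AB]{AB} M.~Auslander and R.-O.~Buchweitz, \emph{The homological
theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math.
France \textbf{38} (1989), 5--37.
\bibitem[BHM]{BHM} B.~Bhatt, M.~Hochster and L.~Ma, preprint on lim
Cohen--Macaulay sequences; numbering as cited in \cite{AC1}.
\bibitem[Ch]{Ch} L.~Chen, \emph{A local cohomology obstruction to small
Cohen--Macaulay modules}, arXiv:2609.24142.
\bibitem[CS]{CS} X.~Chen and S.~Sun, \emph{Algebraic tangent cones of
reflexive sheaves}, arXiv:1808.02172.
\bibitem[GO]{GO} S.~Goto and K.~Ozeki, \emph{Uniform bounds for Hilbert
coefficients of parameters}, Contemp. Math. \textbf{555} (2011),
97--118.
\bibitem[Ha]{Ha} Y.~Hada, \emph{Optimal algebraic tangent cone of
torsion-free sheaves via valuations}, arXiv:2602.01112.
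\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{Arrangements of lines and
algebraic surfaces}, in Arithmetic and Geometry II, Progr. Math.
\textbf{36}, Birkh\"auser, 1983, 113--140.
\bibitem[Ho]{Ho} M.~Hochster, \emph{Homological conjectures and lim
Cohen--Macaulay sequences}, in Homological and Computational Methods in
Commutative Algebra, Springer INdAM Ser. \textbf{20}, 2017.
\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The Geometry of Moduli
Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[J]{J} A.~Jiang (contributor), Hexagon record on lim
Cohen--Macaulay sequences; reference [J] of \cite{AC1}.
\bibitem[La]{La} S.~G.~Langton, \emph{Valuative criteria for families of
vector bundles on algebraic varieties}, Ann. of Math. \textbf{101}
(1975), 88--110.
\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative Ring Theory},
Cambridge University Press, 1986.
\bibitem[Na]{Na} M.~Narita, \emph{A note on the coefficients of Hilbert
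characteristic functions in semi-regular local rings}, Proc. Cambridge
Philos. Soc. \textbf{59} (1963), 269--275.
\bibitem[OAI]{OAI} OpenAI, \emph{A complete local domain without a small
Cohen--Macaulay module}, preprint, 23 September 2026,
\url{https://github.com/openai/math}.
\bibitem[RV]{RV} M.~E.~Rossi and G.~Valla, \emph{Hilbert Functions of
Filtered Modules}, Lect. Notes Unione Mat. Ital. \textbf{9}, Springer,
2010; arXiv:0710.2346.
\end{thebibliography}
\end{document}
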